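\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GHD}{GHD}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\clip}{clip}
\newcommand{\srank}{\operatorname{rank}^{\pm}}
\newcommand{\ind}{\operatorname{ind}_{\mathbb{Z}_2}}
\newcommand{\coind}{\operatorname{coind}_{\mathbb{Z}_2}}

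\begin{document}

\title{The Exact Sign-rank of Gap Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sign-rank of the Gap Hamming Distance matrix $\GHD_k^n$, whose entry at a pair of $n$-bit strings is $+1$ at distance at most $k$ and $-1$ at distance at least $n-k$. For every $k<n/2$,
\[
\text{sign-rank}(\GHD_k^n)=2k+1.
\]
The best previous lower bound, due to Frick, Hosseini, and Vasileuski, was $2k-O(\sqrt{k\log k})$. We use their sign complex, and show that its $\Z_2$-index and $\Z_2$-coindex are both $2k$.

We also treat unequal thresholds, where distance at most $k$ must be told apart from distance at least $n-\ell$. For $k<\ell\le 3k+1$ the sign-rank is exactly $k+\ell+2$. The index stops growing at this point: it equals $4k+2$ whenever $\ell$ and $n-\ell$ both exceed $3k$. The sign-rank can be much larger. By a Ramsey argument we show that for any fixed $k'>k$ and all large $n$, telling distance at most $k$ from distance at least $k'$ has sign-rank $2^{\Theta(k)}$. In particular, the $2^{O(k)}$ bound of G\"o\"os, Harms, Imbach, and Sokolov for $k$-Hamming Distance is optimal up to the constant in the exponent.
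\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a matrix with entries in $\{-1,1,*\}$. Its \emph{sign-rank} $\srank(A)$ is the least rank of a real matrix that is positive where $A$ is $1$ and negative where $A$ is $-1$. The classical lower bounds for this parameter come from VC dimension \cite{PS86}, from Forster's method \cite{For02}, and from the absence of large monochromatic rectangles \cite{APPRS05}. Their limitations are studied in \cite{HHPTZ22}.

Gap Hamming Distance has become a test case for methods that go beyond these three. Write $Q_n=\{-1,1\}^n$, and let $d_H$ be the Hamming distance. For integers $k,\ell\ge0$ with $k+\ell<n$, and for $x,y\in Q_n$, set
\[
\GHD_{k,\ell}^n(x,y)=
\begin{cases}
1 & \text{if } d_H(x,y)\le k,\\
-1 & \text{if } d_H(x,y)\ge n-\ell,\\
* & \text{otherwise.}
\end{cases}
\]
The usual Gap Hamming Distance matrix is $\GHD_k^n=\GHD_{k,k}^n$. Since $\GHD^n_{\ell,k}(x,y)=-\GHD^n_{k,\ell}(x,-y)$, we always assume $k\le\ell$.

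Keeping only $2k+1$ coordinates shows that $\srank(\GHD_k^n)\le 2k+1$. Hatami, Hosseini, and Meng \cite{HHM23} used the Borsuk--Ulam theorem to prove a lower bound of $\Omega(k/\log(n/k))$. Frick, Hosseini, and Vasileuski \cite{FHV26} then removed the dependence on $n$. They attached to every partial sign matrix $A$ a free $\Z_2$-complex $S(A)$, the \emph{sign complex}, which satisfies
\begin{equation}\label{eq:chain}
\coind(S(A))\le\ind(S(A))\le\srank(A)-1.
\end{equation}
By estimating the coindex of the Vietoris--Rips complex of the hypercube, they obtained
\begin{equation}\label{eq:FHV}
\srank(\GHD_k^n)\ge 2k-O\bigl(\sqrt{k\log k}\bigr).
\end{equation}
Later work has separated the index from sign-rank for total matrices \cite{BHHLT26}, bounded the index in terms of the size of the matrix \cite{FHMNV26}, and shown that completions of Gap Hamming Distance with $k=\eps n$ have unbounded VC dimension \cite{BKT26}. To our knowledge, \eqref{eq:FHV} has remained the best lower bound valid for all $n$.

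\subsection{Main result: sign-rank of Gap Hamming Distance}

We remove the error term in \eqref{eq:FHV} and show that the upper bound is always attained.

\begin{theorem}[Main theorem]\label{thm:main}
For all integers $0\le k<n/2$,
\[
\srank(\GHD_k^n)=2k+1
\qquad\text{and}\qquad
\coind(S(\GHD_k^n))=\ind(S(\GHD_k^n))=2k.
\]
\end{theorem}

An exact formula also holds when $k$ and $\ell$ differ by up to a factor of three.

\begin{theorem}[Unequal thresholds]\label{thm:unequal}
If $0\le k<\ell\le3k+1$ and $n>k+\ell$, then
\[
\srank(\GHD_{k,\ell}^n)=k+\ell+2,
\]
and the index and coindex of $S(\GHD_{k,\ell}^n)$ are both $k+\ell+1$.
\end{theorem}

\paragraph{Proof idea of Theorems \ref{thm:main} and \ref{thm:unequal}.}
Our starting point is the warm-up argument in \cite[Section 4.1]{FHV26}. It maps the $k$-skeleton of the solid cube into the sign complex, using the fact that a $k$-dimensional face lies in a Hamming ball of radius $k$. However, a whole face need not fit in one ball. It suffices to triangulate the face so that each simplex does. In the Freudenthal--Kuhn triangulation \cite{Fre42,Kuh60}, every simplex of a $2k$-dimensional face lies on a geodesic of length $2k$, and such a geodesic stays within distance $k$ of its midpoint. So the $2k$-skeleton maps into the sign complex, and Theorem~\ref{thm:main} follows.

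For unequal thresholds we cut a geodesic of length $k+\ell$ into two pieces, one for each sign. If $k+\ell\le4k+1$, then one piece has length at most $2k$ and fits in the smaller ball. We gain one further dimension by varying the weights of the two signs.

\subsection{Separation results}

The restriction $\ell\le3k+1$ is forced on any proof through \eqref{eq:chain} that works for all $n$.

\begin{theorem}[The index stops growing]\label{thm:plateau}
If $\ell\ge3k+1$ and $n-\ell\ge3k+1$, then
\[
\coind(S(\GHD_{k,\ell}^n))=\ind(S(\GHD_{k,\ell}^n))=4k+2.
\]
\end{theorem}

At the far end of the range lies $\GHD^n_{k,n-k'}$ with $k'$ fixed, which separates distance at most $k$ from distance at least $k'$. G\"o\"os, Harms, Imbach, and Sokolov \cite{GHIS25} proved that the sign-rank is $2^{O(k)}$ for all $n$, even in the total case $k'=k+1$. We show that exponential growth is necessary, however wide the gap is.

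\begin{theorem}[Fixed thresholds]\label{thm:exp}
For all integers $0\le k<k'$ there is $n_0$ such that for every $n\ge n_0$,
\[
2^{\lfloor k/2\rfloor+1}\le\srank(\GHD^n_{k,n-k'})\le16^{k+1}+1.
\]
\end{theorem}

Only the lower bound is new. For $k'>3k$, Theorems \ref{thm:plateau} and \ref{thm:exp} give an exponential gap between index and sign-rank within the Gap Hamming family. Larger gaps are known for matrices built from projective planes \cite{FHV26,BHHLT26}.

\paragraph{Proof idea of Theorem \ref{thm:exp}.}
We restrict a matrix of rank $d$ to strings of a fixed weight $m$. After passing to a sparse set of coordinates, its row and column spaces have bases whose pairwise ratios vary rapidly. This extends to $m$-tuples a phenomenon found for sequences by Bukh and Matou\v{s}ek \cite{BM14} and P\'or \cite{Por18}. One term in the expansion of the matrix then dominates on a rectangle whose two sides have density about $1/d$. Unlike in the usual rectangle method \cite{APPRS05}, both sides are product sets. Two product sets of this density contain tuples that differ in at most $\log_2d$ places.

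\subsection{Paper organization}

Section~\ref{sec:background} collects definitions and standard results. Section~\ref{sec:rounding} constructs the rounding map, and Section~\ref{sec:main} uses it to prove Theorems \ref{thm:main} and \ref{thm:unequal}. Theorems \ref{thm:plateau} and \ref{thm:exp} are proved in Section~\ref{sec:separations}. Section~\ref{sec:conclusion} describes what remains open.

\section{Background}\label{sec:background}

\subsection{Sign-rank}

We have $\srank(A)\le d$ exactly when there are vectors $u_x,v_y\in\R^d$ with $\sign\langle u_x,v_y\rangle=A(x,y)$ at all specified entries. After a small generic perturbation of these vectors, $\langle u_x,v_y\rangle$ is also nonzero at the unspecified entries.

Let $B(x,r)\subseteq Q_n$ be the closed Hamming ball of radius $r$ about $x$. Row $x$ of $\GHD^n_{k,\ell}$ equals $1$ on $B(x,k)$ and $-1$ on $B(-x,\ell)$.

\subsection{Background on \texorpdfstring{$\Z_2$}{Z2}-topology}

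\paragraph{Index and coindex.}
All our spaces are compact sets $X\subseteq\R^N\setminus\{0\}$ with $X=-X$. A \emph{$\Z_2$-map} is a continuous map $f$ with $f(-x)=-f(x)$. The index $\ind(X)$ is the least $d$ admitting a $\Z_2$-map $X\to\Sp^d$, and the coindex $\coind(X)$ is the greatest $d$ admitting a $\Z_2$-map $\Sp^d\to X$. A $\Z_2$-map $X\to Y$ gives $\coind(X)\le\coind(Y)$. The Borsuk--Ulam theorem gives $\coind(X)\le\ind(X)$; see \cite{Mat03}.

\paragraph{The sign complex.}
We identify the sign complex of \cite{FHV26} with its geometric realization. Let $A$ have column set $Y$. Let $P(A)$ consist of those $\xi\in\R^Y$ with $\|\xi\|_1=1$ for which some row $x$ satisfies
\[
\sign(\xi_y)=A(x,y)\qquad\text{whenever }\xi_y\ne0.
\]
This is a union of closed simplices, one for each row, and
\[
S(A)=P(A)\cup(-P(A)).
\]
We recall why \eqref{eq:chain} holds. Suppose $u_x,v_y\in\R^d$ represent $A$, and put $g(\xi)=\sum_y\xi_yv_y$. If row $x$ witnesses $\xi\in P(A)$, then $\langle u_x,g(\xi)\rangle>0$. Thus $g$ has no zero on $S(A)$, and $g/\|g\|_2$ is a $\Z_2$-map to $\Sp^{d-1}$.

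\paragraph{Skeleta of the cube.}
Call coordinate $i$ of $z\in[-1,1]^n$ \emph{free} if $|z_i|<1$. The $t$-skeleton $H_n^{(t)}$ is the set of points with at most $t$ free coordinates. Write $\clip(s)=\max\{-1,\min\{1,s\}\}$. The next lemma is standard, and we include a direct proof.

\begin{lemma}\label{lem:skeleton}
If $0\le t<n$, then $\coind(H_n^{(t)})\ge t$.
\end{lemma}

\begin{proof}
For $a\in\Sp^t$, the polynomial $p_a(s)=a_0+a_1s+\dots+a_ts^t$ has at most $t$ roots. So the $(t+1)$st smallest of the numbers $|p_a(1)|,\dots,|p_a(n)|$ is a positive continuous function of $a$. Let $\eta>0$ be its minimum on $\Sp^t$. Then $a\mapsto(\clip(p_a(i)/\eta))_{i\in[n]}$ is a $\Z_2$-map from $\Sp^t$ to $H_n^{(t)}$.
\end{proof}

\subsection{Background on Ramsey theory}

A \emph{box} is a product $X=I_1\times\dots\times I_m$ of finite sets of integers, called its \emph{sides}. Besides Ramsey's theorem for hypergraphs, we need the following consequence of the lexicographic Ramsey theorem. It is used only in Section~\ref{sec:exp}.

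\begin{theorem}[Fishburn and Graham \cite{FG93}; see also \cite{BST19}]\label{thm:FG}
For all $m,L$ there is $N$ with the following property. Let $h$ be a real function on an $m$-dimensional box with sides of size at least $N$. Then there are a sub-box with sides of size $L$, a coordinate $i$, and a sign $\eps$ such that, on the sub-box,
\[
\eps(y_i-x_i)>0\quad\Longrightarrow\quad h(x)\le h(y).
\]
\end{theorem}

The original theorem says that an injective $h$ orders some sub-box lexicographically, after permuting and reversing coordinates. To get the form above, break ties arbitrarily and let $i$ be the most significant coordinate.

\section{Rounding the cube along geodesics}\label{sec:rounding}

For $z\in[-1,1]^n$ and $\theta\in(0,1)$, let $y_\theta(z)\in Q_n$ have $i$th coordinate $1$ if $z_i>\theta$, and $-1$ otherwise. Let $\delta_y$, for $y\in Q_n$, be the standard basis of $\R^{Q_n}$. Define the probability vector
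\[
\mu(z)=\int_0^1\delta_{y_\theta(z)}\,d\theta.
\]
This is the usual threshold rounding behind the Freudenthal--Kuhn triangulation, restricted to positive thresholds. The strings $y_\theta(z)$ and $y_\theta(z')$ differ only if $\theta$ lies between $z_i$ and $z_i'$ for some $i$. Hence $\|\mu(z)-\mu(z')\|_1\le2\|z-z'\|_1$, and $\mu$ is continuous.

\begin{lemma}[Main lemma]\label{lem:geodesic}
Suppose $z\in[-1,1]^n$ has exactly $t$ free coordinates. There are $c_0,\dots,c_t\in Q_n$ and $p\in\{0,\dots,t\}$ such that
\begin{enumerate}
\item $d_H(c_i,c_j)=|i-j|$ for all $i,j$;
\item $\mu(z)$ is supported on $\{c_0,\dots,c_p\}$;
\item $\mu(-z)$ is supported on $\{-c_p,\dots,-c_t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the free coordinates in nonincreasing order of $z_i$. Let $c_j$ be $1$ on the first $j$ of them, $-1$ on the other free coordinates, and equal to $z$ elsewhere. This gives the first property. Let $p$ be the number of free coordinates with $z_i>0$, and fix $\theta\in(0,1)$.

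We have $y_\theta(z)=c_j$, where $j\le p$ counts the free coordinates with $z_i>\theta$. The string $-y_\theta(-z)$ is $1$ exactly where $z_i\ge-\theta$. So it equals $c_{j'}$, where $j'\ge p$ counts the free coordinates with $z_i\ge-\theta$.
\end{proof}

We will check membership in the sign complex as follows.

\begin{lemma}\label{lem:membership}
Let $x\in Q_n$, and let $(r,r')$ be $(k,\ell)$ or $(\ell,k)$. Suppose $\alpha$ and $\alpha'$ are probability vectors supported on $B(x,r)$ and $B(-x,r')$, respectively. Then $s\alpha-(1-s)\alpha'\in S(\GHD^n_{k,\ell})$ for every $s\in[0,1]$.
\end{lemma}

\begin{proof}
The balls are disjoint, so $\xi=s\alpha-(1-s)\alpha'$ has $\|\xi\|_1=1$. If $(r,r')=(k,\ell)$, then row $x$ witnesses $\xi\in P(\GHD^n_{k,\ell})$. If $(r,r')=(\ell,k)$, then row $-x$ witnesses $-\xi\in P(\GHD^n_{k,\ell})$.
\end{proof}

\section{Main result: Sign-rank of Gap Hamming Distance}\label{sec:main}

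We begin with the upper bounds. The case $k=\ell$ appears in \cite{FHV26}.

\begin{fact}\label{fact:upper}
We have $\srank(\GHD^n_{k,\ell})\le k+\ell+2$ and $\srank(\GHD^n_k)\le2k+1$.
\end{fact}

\begin{proof}
Let $D(x,y)$ count the disagreements among the first $k+\ell+1$ coordinates. If $d_H(x,y)\le k$, then $D(x,y)\le k$. If $d_H(x,y)\ge n-\ell$, then $x$ and $y$ agree in at most $\ell$ places, so $D(x,y)\ge k+1$. Therefore the matrix
\[
2k+1-2D(x,y)=(k-\ell)+\sum_{i=1}^{k+\ell+1}x_iy_i
\]
has the required signs. Its rank is at most $k+\ell+2$, and the constant term vanishes when $k=\ell$.
\end{proof}

\subsection{Equal thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z\in H_n^{(2k)}$, put
\[
\xi(z)=\tfrac12\mu(z)-\tfrac12\mu(-z).
\]
This map is continuous and odd. Fix $z$, and take $c_0,\dots,c_t$ from Lemma~\ref{lem:geodesic}. Since $t\le2k$, every $c_j$ is within distance $k$ of $x=c_{\min\{k,t\}}$. So $\mu(z)$ is supported on $B(x,k)$ and $\mu(-z)$ on $B(-x,k)$. By Lemma~\ref{lem:membership}, $\xi(z)\in S(\GHD_k^n)$.

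Thus $\xi$ is a $\Z_2$-map $H_n^{(2k)}\to S(\GHD_k^n)$. Lemma~\ref{lem:skeleton}, inequality \eqref{eq:chain}, and Fact~\ref{fact:upper} now give
\[
2k\le\coind(S(\GHD_k^n))\le\ind(S(\GHD_k^n))\le\srank(\GHD_k^n)-1\le2k.\qedhere
\]
\end{proof}

\paragraph{Comparison with the Vietoris--Rips complex.}
The proof of \eqref{eq:FHV} goes through $\VR(Q_n,k)$, whose faces are the sets of \emph{diameter} at most $k$. Our geodesics have \emph{radius} at most $k$, and their diameter can be $2k$. This change is needed for the exact value. Let $1\le k<n/2$, and project $Q_n$ to its first $2k$ coordinates. A set of diameter at most $k$ becomes a set of nonzero vectors with nonnegative pairwise inner products, so its convex hull misses the origin. Extending the projection affinely over the faces gives $\ind(\VR(Q_n,k))\le2k-1$.

\subsection{Unequal thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
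Let $S=S(\GHD^n_{k,\ell})$. By \eqref{eq:chain} and Fact~\ref{fact:upper}, it suffices to prove $\coind(S)\ge k+\ell+1$. Since $k+\ell+1<n+1$, Lemma~\ref{lem:skeleton} reduces this to finding a $\Z_2$-map $H_{n+1}^{(k+\ell+1)}\to S$.

Write a point of this skeleton as $(z,w)$ with $z\in[-1,1]^n$ and $w\in[-1,1]$, and put
\[
\xi(z,w)=\frac{1+w}{2}\,\mu(z)-\frac{1-w}{2}\,\mu(-z).
\]
This map is continuous, and $\xi(-z,-w)=-\xi(z,w)$. To see that $\xi(z,w)\in S$, take $c_0,\dots,c_t$ and $p$ from Lemma~\ref{lem:geodesic} applied to $z$.

\smallskip
\emph{Case 1: $|w|<1$.} The last coordinate is free, so $t\le k+\ell\le4k+1$. Hence $p\le2k$ or $t-p\le2k$.

If $p\le2k$, let $x=c_{\min\{k,t\}}$. Then $c_0,\dots,c_p$ lie in $B(x,k)$, and every $c_j$ is within distance $\max\{k,t-k\}\le\ell$ of $x$. So $\mu(z)$ is supported on $B(x,k)$ and $\mu(-z)$ on $B(-x,\ell)$.

If $t-p\le2k$, let $x=c_{\max\{t-k,0\}}$. Then $c_p,\dots,c_t$ lie in $B(x,k)$, and again every $c_j$ lies in $B(x,\ell)$. So $\mu(z)$ is supported on $B(x,\ell)$ and $\mu(-z)$ on $B(-x,k)$. In both situations Lemma~\ref{lem:membership} applies.

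\smallskip
\emph{Case 2: $|w|=1$.} By oddness we may assume $w=1$, so that $\xi(z,w)=\mu(z)$. Since $k<\ell$, we have $t\le k+\ell+1\le2\ell$. Thus $\mu(z)$ is supported on $B(x,\ell)$ for $x=c_{\min\{\ell,t\}}$. Row $-x$ equals $-1$ on this ball, so $-\mu(z)\in P(\GHD^n_{k,\ell})$ and $\mu(z)\in S$.
\end{proof}

\section{Separations}\label{sec:separations}

\subsection{The index for larger \texorpdfstring{$\ell$}{l}}

The upper bound in Theorem~\ref{thm:plateau} runs the previous construction backwards. Distributions on a ball of radius $k$ can be pushed into the $2k$-skeleton, which embeds in $\R^{4k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $P=P(\GHD^n_{k,\ell})$ and $S=P\cup(-P)$. Every specified entry of $\GHD^n_{k,3k+1}$ has the same value in $\GHD^n_{k,\ell}$. So $S$ contains $S(\GHD^n_{k,3k+1})$, and Theorem~\ref{thm:unequal} gives $\coind(S)\ge4k+2$. It remains to construct a $\Z_2$-map $S\to\R^{4k+3}\setminus\{0\}$.

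\smallskip
\emph{Step 1: pushing into the skeleton.} Extend $d_H$ to $[-1,1]^n$ by $d_H(z,z')=\frac12\|z-z'\|_1$. For a vertex $x\in Q_n$, the function $d_H(\cdot,x)$ is affine on the cube. Define $\rho\colon[-1,1]^n\to[-1,1]^n$ by $\rho(z)_i=\clip((2k+1)z_i)$. If coordinate $i$ of $\rho(z)$ is free, then $|z_i|<1/(2k+1)$, so this coordinate contributes more than $k/(2k+1)$ to the distance from $z$ to any vertex. Therefore
\begin{equation}\label{eq:push}
d_H(z,x)\le k\text{ for some }x\in Q_n\quad\Longrightarrow\quad\rho(z)\in H_n^{(2k)}.
\end{equation}

There is a continuous map $\iota\colon[-1,1]^n\to\R^{4k+1}$ that is injective on $H_n^{(2k)}$. Indeed, triangulate the cube so that its faces are subcomplexes, send the vertices to distinct points of the moment curve, and extend affinely. Two simplices in $H_n^{(2k)}$ have at most $4k+2$ vertices together, and any $4k+2$ points of the curve are affinely independent.

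\smallskip
\emph{Step 2: the map.} For a nonzero, nonnegative vector $\nu\in\R^{Q_n}$, define
\[
\beta(\nu)=\frac1{\|\nu\|_1}\sum_y\nu_y\,y\in[-1,1]^n,
\qquad
E(\nu)=\|\nu\|_1\cdot\bigl(1,\ \iota(\rho(\beta(\nu)))\bigr)\in\R^{4k+2}.
\]
Set $E(0)=0$. As $\iota$ is bounded, $E$ is continuous. Split $\xi\in S$ into its positive and negative parts, $\xi=\xi^+-\xi^-$, and put
\[
\Psi(\xi)=\bigl(E(\xi^+)-E(\xi^-),\ \dist(\xi,P)-\dist(\xi,-P)\bigr)\in\R^{4k+3},
\]
where $\dist$ is Euclidean distance. This map is continuous and odd.

\smallskip
\emph{Step 3: $\Psi$ has no zero.} Suppose $\Psi(\xi)=0$. One of the two distances is zero, hence both are, and $\xi\in P\cap(-P)$. The first coordinate gives $\|\xi^+\|_1=\|\xi^-\|_1=\frac12$. Let $z=\beta(\xi^+)$ and $z'=\beta(\xi^-)$, so that $\iota(\rho(z))=\iota(\rho(z'))$. Let rows $x$ and $x'$ witness $\xi\in P$ and $-\xi\in P$. Averaging over the supports yields
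\[
d_H(z,x)\le k,\qquad d_H(z',x)\ge n-\ell,\qquad d_H(z',x')\le k.
\]
By \eqref{eq:push} and the choice of $\iota$, we have $\rho(z)=\rho(z')$. So $z$ and $z'$ have the same sign in each coordinate, and they share a nearest vertex $o\in Q_n$. Both are within distance $k$ of $o$. Hence
\[
n-\ell\le d_H(z',x)\le d_H(z',o)+d_H(o,z)+d_H(z,x)\le3k,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Exponential sign-rank for fixed thresholds}\label{sec:exp}

Theorem~\ref{thm:exp} follows from a general statement about matrices indexed by sets of a fixed size.

\begin{proposition}\label{prop:sets}
For all $d,m\ge1$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $F$ be a real matrix of rank at most $d$ with no zero entry, whose rows and columns are indexed by $\binom{[n]}m$. Then there are $m$-sets $x,y,x',y'$ with
\[
|x\setminus y|\le\log_2d,\qquad x'\cap y'=\varnothing,\qquad\sign F(x,y)=\sign F(x',y').
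\]
\end{proposition}

We identify an $m$-set of integers with its increasing enumeration $(x_1,\dots,x_m)$, and write $x\prec y$ if $\max x<\min y$. Below, $I$ is a large finite set of integers. A conclusion holds \emph{after shrinking $I$} if it holds on a subset of any prescribed size, provided $|I|$ is large enough in terms of that size and the numerical parameters. The required size of $I$ never depends on the functions involved. We may therefore shrink a bounded number of times in succession.

\begin{definition}
Let $R\ge2$. A function $g\colon\binom Im\to\R\setminus\{0\}$ is \emph{$R$-steep} if either $|g(y)|\ge R|g(x)|$ for all $x\prec y$, or $|g(x)|\ge R|g(y)|$ for all $x\prec y$.
\end{definition}

Steepness passes to subsets of $I$. The next lemma is the version for $m$-sets of Rosenthal's lemma on sequences (see \cite{BM14,Por18}).

\begin{lemma}\label{lem:one}
Fix $m$ and $R\ge2$. Suppose $g\colon\binom Im\to\R$ satisfies $g(x)\ne g(y)$ whenever $x\prec y$. After shrinking $I$, there is $\gamma\in\R$ such that $g-\gamma$ is $R$-steep.
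\end{lemma}

\begin{proof}
Apply Ramsey's theorem to $2m$-sets, and negate $g$ if necessary, so that $g(x)<g(y)$ for all $x\prec y$. Apply it again to $3m$-sets, so that the inequality
\[
g(z)-g(y)\ge g(y)-g(x)
\]
either holds for all $x\prec y\prec z$ or fails for all of them.

If it holds, let $\gamma$ be the value of $g$ on the $m$ smallest elements of $I$, and delete these elements. Then $g-\gamma>0$, and $g(z)-\gamma\ge2(g(y)-\gamma)$ for $y\prec z$. If it fails, use the $m$ largest elements instead. Then $\gamma-g>0$, and $\gamma-g(x)\ge2(\gamma-g(y))$ for $x\prec y$. In both cases $g-\gamma$ is $2$-steep.

Finally, let $q=\lceil\log_2R\rceil$ and keep every $(mq+1)$st element of $I$. Between any two surviving $m$-sets $x\prec y$ there is a $\prec$-chain of $q$ discarded $m$-sets. So $g-\gamma$ becomes $R$-steep.
\end{proof}

We next do the same for a whole space of functions. For $m=1$, compare the pseudo-geometric sequences of P\'or \cite{Por18}.

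\begin{lemma}[Steep bases]\label{lem:basis}
Fix $d,m$ and $R\ge2$. Let $V$ be a space of real functions on $\binom Im$ with $\dim V\le d$. After shrinking $I$, the restriction of $V$ is spanned by at most $d$ nowhere-zero functions whose pairwise ratios are $R$-steep.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $m$ and $R$ at once. If $V=0$, take the empty family. Otherwise choose a nonzero $\varphi\in V$. By Ramsey's theorem we can shrink $I$ so that $\varphi$ vanishes everywhere or nowhere. In the first case the dimension drops and the induction hypothesis applies. In the second we divide all functions by $\varphi$, which does not change ratios. So assume $1\in V$.

For $g\in V$, define $\Delta g$ on $\binom I{2m}$ by
\[
\Delta g(x\cup y)=g(y)-g(x)\qquad(x\prec y).
\]
Since $\Delta1=0$, the space $\Delta V$ has dimension at most $d-1$. Apply the induction hypothesis to it with parameters $2m$ and $10R^2$. After shrinking $I$, we obtain $g_1,\dots,g_r\in V$ with $r\le d-1$ such that the $\Delta g_a$ are nowhere zero, span $\Delta V$, and have $10R^2$-steep pairwise ratios.

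A function with $\Delta g=0$ becomes constant once the $m$ largest elements of $I$ are deleted. After this deletion, $1,g_1,\dots,g_r$ therefore span $V$. By Lemma~\ref{lem:one}, we can shrink $I$ and subtract constants so that each $g_a$ is $R$-steep. This leaves the $\Delta g_a$ unchanged.

It remains to treat $h=|g_a/g_b|$ for each pair $a\ne b$. By Ramsey's theorem with three colors, after shrinking $I$ either $h$ is $R$-steep, or $1/R<h(y)/h(x)<R$ for all $x\prec y$. We rule out the second case, assuming as we may that $|I|\ge5m$. Let $\kappa$ be the value of $h$ on the $m$ largest elements, and delete them. Then $\kappa/R<h<\kappa R$ everywhere. Since $g_a$ is $2$-steep,
\[
\frac12\le\frac{|\Delta g_a(x\cup y)|}{\max\{|g_a(x)|,|g_a(y)|\}}\le\frac32\qquad(x\prec y),
\]
and the same holds for $g_b$. Consequently
\[
\frac{\kappa}{3R}\le\left|\frac{\Delta g_a}{\Delta g_b}\right|\le3\kappa R
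\]
on all $2m$-sets. Any two values of this ratio are thus within a factor $9R^2$. At least $4m$ elements remain, so this contradicts $10R^2$-steepness.
\end{proof}

On a suitable box, each ratio is governed by a single coordinate.

\begin{definition}
A family of nowhere-zero functions on a box $X$ is \emph{$R$-separated} if, for every ratio $g$ of two different members, there are a coordinate $i$ and a sign $\eps$ such that for all $x,y\in X$,
\begin{equation}\label{eq:lead}
\eps(y_i-x_i)>0\quad\Longrightarrow\quad|g(y)|\ge R|g(x)|.
\end{equation}
\end{definition}

Deleting members, or multiplying them by nonzero constants, preserves this property.

\begin{lemma}\label{lem:box}
Fix $d,m,L$ and $R\ge2$, and let $n$ be large enough in terms of these. Let $U$ and $V$ be spaces of real functions on $\binom{[n]}m$, each of dimension at most $d$. There are $L$-element subsets $I_1\prec\dots\prec I_m$ of $[n]$ such that, on $I_1\times\dots\times I_m$, each of $U$ and $V$ is spanned by an $R$-separated family of at most $d$ functions.
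\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:basis} to $U$ and then to $V$, with $R^m$ in place of $R$. This gives a large set $I$ and two spanning families. Let $g$ be a ratio of two different members of one family, and let $h=\log|g|$. There are fewer than $2d^2$ such functions.

Color each $(m+1)$-set $w=\{w_1<\dots<w_{m+1}\}$ by the set of $j\in[m]$ for which
\[
\bigl|h(w\setminus\{w_j\})-h(w\setminus\{w_{j+1}\})\bigr|\ge\log R.
\]
The two tuples compared here differ exactly in coordinate $j$, and every pair of increasing tuples differing exactly in coordinate $j$ arises this way. Shrink $I$ so that the color is constant. This color is nonempty. Indeed, take $x\prec y$ and turn $x$ into $y$ one coordinate at a time, starting from the last. All intermediate tuples are increasing, and $h$ changes by at least $m\log R$ in total. So there is a coordinate $j$ such that
\begin{equation}\label{eq:jump}
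|h(p)-h(q)|\ge\log R\quad\text{whenever $p$ and $q$ differ exactly in coordinate $j$.}
\end{equation}
Arrange this for every $h$, with $j$ depending on $h$.

Split $I$ into $m$ consecutive blocks of nearly equal size. Starting from their product, apply Theorem~\ref{thm:FG} to each $h$ in turn, ending with a box $X'$ with sides of size $3L$. Let $X$ be obtained by keeping every third element of each side.

Fix $h$, with $i,\eps$ from Theorem~\ref{thm:FG} and $j$ from \eqref{eq:jump}. Suppose $x,y\in X$ and $\eps(y_i-x_i)>0$. The $i$th side of $X'$ has at least two elements strictly between $x_i$ and $y_i$. So, whether or not $j=i$, there are $p,q\in X'$ that differ exactly in coordinate $j$ and have $p_i,q_i$ strictly between $x_i$ and $y_i$. Both $h(p)$ and $h(q)$ lie in $[h(x),h(y)]$. By \eqref{eq:jump}, $h(y)-h(x)\ge\log R$, which is \eqref{eq:lead}.
\end{proof}

For $M\subseteq X$, write $\dens(M)=|M|/|X|$.

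\begin{lemma}\label{lem:dominate}
Let $\varphi_1,\dots,\varphi_r$, with $r\ge1$, be $R$-separated on a box $X$ with sides of size $L$. Let $M_a$ be the set of $x\in X$ with $|\varphi_a(x)|=\max_b|\varphi_b(x)|$.
\begin{enumerate}
\item The functions can be multiplied by positive constants so that $\dens(M_a)\ge1/r$ for all $a$.
\item If $M_a\ne\varnothing$, there is a sub-box of density at least $\dens(M_a)-r/L$ on which $|\varphi_a|\ge R|\varphi_b|$ for all $b\ne a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, consider the continuous function
\[
\Phi(\tau)=\frac1{|X|}\sum_{x\in X}\max_a\bigl(\tau_a+\log|\varphi_a(x)|\bigr)-\frac1r\sum_a\tau_a,\qquad\tau\in\R^r.
\]
It is unchanged when the same constant is added to all $\tau_a$. On the hyperplane $\sum_a\tau_a=0$, it tends to infinity with $\|\tau\|$. So it has a global minimizer $\tau$. Replace each $\varphi_a$ by $e^{\tau_a}\varphi_a$, and define the $M_a$ for the new functions. Increasing $\tau_a$ by a small $\eta>0$ changes $\Phi$ by $\eta(\dens(M_a)-1/r)$, and this must be nonnegative.

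For the second part, fix $b\ne a$ and take $i,\eps$ from \eqref{eq:lead} for $g=\varphi_a/\varphi_b$. Choose $p\in M_a$ minimizing $\eps p_i$. Every $x$ with $\eps(x_i-p_i)>0$ has $|g(x)|\ge R|g(p)|\ge R$. This constraint involves a single coordinate. The only points of $M_a$ that violate it have $x_i=p_i$, and these have density at most $1/L$. Imposing the constraint for every $b\ne a$ gives the sub-box.
\end{proof}

The first part plays the role that isotropic position plays in Forster's method \cite{For02}. It lets us choose the dominant function of $x$ after choosing the dominant function of $y$.

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Set $R=d^2+1$ and $L=d^2(d+1)+1$. Apply Lemma~\ref{lem:box} to the column space and the row space of $F$. On the resulting box $X$ we can write
\[
F(x,y)=\sum_{a,b}C_{ab}\,\varphi_a(x)\psi_b(y)\qquad(x,y\in X),
\]
where $(\varphi_a)$ and $(\psi_b)$ are $R$-separated families of at most $d$ functions. Since $F$ has no zero entry, $C\ne0$.

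First rescale the $\varphi_a$ as in Lemma~\ref{lem:dominate}(1), adjusting $C$ accordingly. Then discard each $\psi_b$ whose column in $C$ is zero, and rescale the others so that $\max_a|C_{ab}|=1$ for every $b$. By the pigeonhole principle, some $|\psi_{b_0}|$ is largest among the $|\psi_b|$ on a set of density at least $1/d$. Choose $a_0$ with $|C_{a_0b_0}|=1$.

Lemma~\ref{lem:dominate}(2) gives sub-boxes $Y=\prod_iY_i$ and $Z=\prod_iZ_i$ on which $\varphi_{a_0}$ and $\psi_{b_0}$, respectively, dominate their families by a factor $R$. Both have density at least
\[
\frac1d-\frac dL>\frac1{d+1}.
\]
On $Y\times Z$, the term indexed by $(a_0,b_0)$ is at least $R$ times as large in absolute value as each of the fewer than $d^2$ other terms. Therefore
\begin{equation}\label{eq:signs}
\sign F(x,y)=\sign\bigl(C_{a_0b_0}\varphi_{a_0}(x)\psi_{b_0}(y)\bigr)\qquad(x\in Y,\ y\in Z).
\end{equation}
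We may assume that every $\varphi_a$ and every $\psi_b$ has constant sign on $X$. Indeed, right after the two applications of Lemma~\ref{lem:basis} in the proof of Lemma~\ref{lem:box}, color each $m$-set by the signs of these at most $2d$ functions, and shrink $I$ by Ramsey's theorem. Then \eqref{eq:signs} shows that $F$ has constant sign on $Y\times Z$.

Let $s$ be the number of $i$ with $Y_i\cap Z_i=\varnothing$. For each such $i$ we have $|Y_i||Z_i|\le L^2/4$, so
\[
(d+1)^{-2}<\dens(Y)\dens(Z)\le4^{-s}.
\]
Thus $2^s\le d$. Choose $x\in Y$ and $y\in Z$ that agree in the other $m-s$ coordinates. Then $|x\setminus y|=s\le\log_2d$.

Finally, every side of $Y$ and $Z$ has more than $L/(d+1)>1$ elements. So there are $x'\in Y$ and $y'\in Z$ that differ in every coordinate. The sides of $X$ are pairwise disjoint, so $x'\cap y'=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
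Put $m=\lceil k'/2\rceil$ and $d=2^{\lfloor k/2\rfloor+1}-1$, and let $n$ be large. Identify a subset of $[n]$ with the string that is $1$ exactly on it. Two $m$-sets then have $d_H(x,y)=2|x\setminus y|$.

Suppose the sign-rank is at most $d$. Take a representing matrix $F$ with no zero entry, restrict it to $m$-sets, and apply Proposition~\ref{prop:sets}. We have $|x\setminus y|\le\lfloor k/2\rfloor$, so $d_H(x,y)\le k$ and $F(x,y)>0$. Also $d_H(x',y')=2m\ge k'$, so $F(x',y')<0$. This contradicts the proposition.

For the upper bound, G\"o\"os, Harms, Imbach, and Sokolov \cite[Section 3]{GHIS25} construct a real matrix $G$ of rank at most $4^{k+1}$ with $G(x,y)=0$ exactly when $d_H(x,y)\le k$. For small $\eta>0$, the matrix with entries $\eta-G(x,y)^2$ has the required signs and rank at most $16^{k+1}+1$.
\end{proof}

The main theorem of \cite{GHIS25} bounds by $2^{O(k)}$ the sign-rank of the total matrix $\mathrm{HD}_k^n$, which is $1$ at distance exactly $k$ and $-1$ elsewhere. Our lower bound covers this matrix too.

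\begin{corollary}
For every $k\ge2$ and all sufficiently large $n$, $\srank(\mathrm{HD}_k^n)\ge2^{\lfloor k/2\rfloor}$.
\end{corollary}

\begin{proof}
Let $m=\lfloor k/2\rfloor$. Restrict rows and columns to $m$-subsets of $[n-1]$, adding the element $n$ to every column set if $k$ is odd. An entry is now $1$ exactly when the two $m$-sets are disjoint. If the sign-rank were at most $2^m-1$, Proposition~\ref{prop:sets} would give an intersecting pair and a disjoint pair with the same sign.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

\paragraph{The remaining thresholds.}
Theorems \ref{thm:main} and \ref{thm:unequal} determine $\srank(\GHD^n_{k,\ell})$ for all $k\le\ell\le3k+1$. We have not determined it for larger $\ell$, where the general bounds are
\[
4k+3\le\srank(\GHD^n_{k,\ell})\le\min\{k+\ell+2,\ 16^{k+1}+1\}.
\]
Theorem~\ref{thm:exp} concerns the regime in which $n-\ell$ is fixed. If instead $\ell$ is fixed, deleting a coordinate shows that the sign-rank is nonincreasing in $n$.

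\begin{question}
Fix $k\ge1$ and $\ell>3k+1$. What is $\lim_{n\to\infty}\srank(\GHD^n_{k,\ell})$? Can it exceed $4k+3$?
\end{question}

By Theorem~\ref{thm:plateau}, a larger lower bound cannot come from \eqref{eq:chain}.

\paragraph{The length of the strings.}
The number $n_0$ in Theorem~\ref{thm:exp} comes from repeated use of Ramsey's theorem and is very large.

\begin{question}
Is $\srank(\mathrm{HD}_k^n)=2^{\Omega(k)}$ already for some $n=2^{O(k)}$?
\end{question}

\end{document}
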